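\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\chains}{\mathrm{C}_\bullet}
\newcommand{\tensor}{\otimes}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

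\begin{document}

\title{Finitely presented $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina-Mardones found a prop with three generators and three relations whose associated operad is an $E_\infty$-operad. We show that finite presentability can be achieved without passing to props. Over any nonzero commutative ring and for every $1\leq n\leq\infty$, we construct a non-negatively graded $E_n$-operad that is presented, as an operad, by three generators and two relations. For $n\geq2$ neither number can be lowered. The construction inverts, up to homotopy, the unary operations of a set operad built from Thompson's groups. One appendix gives finitely presented $E_n$-operads in CW-complexes. Another shows that a finitely generated $E_\infty$-operad cannot coact naturally on normalized chains modulo $2$.
\end{abstract}

\maketitle

\tableofcontents

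\section{Introduction}

An $E_\infty$-structure involves infinitely many homotopies, and it is natural to ask how few operations and identities suffice to produce them all. Medina-Mardones \cite{MM20} gave an answer using operations with several inputs and several outputs: there is a prop $\mathcal S$, with three generators and three relations, whose associated operad $U(\mathcal S)$ is an $E_\infty$-operad. This prop has a cellular counterpart \cite{MM21} and has been applied to Steenrod operations and to cubical cochains \cite{KMM21,KMM22}. The use of props is motivated in \cite{MM20} by the assertion that an $E_\infty$-operad cannot itself be finitely presented. The assertion is true if the only unary operations are scalars (Remark \ref{rem: unary}). That condition is not part of the definition of $E_\infty$-operad used there, and without it the assertion turns out to be false.

We prove that for every $1\leq n\leq\infty$ there is an $E_n$-operad with a presentation consisting of \emph{three generators and two relations} (Theorem \ref{thm: main}), and that for $n\geq 2$ every $E_n$-operad needs at least this many of each (Theorem \ref{thm: optimal}). The ground ring is arbitrary. Our operads are non-negatively graded, $\Sigma$-free, and equal to the ground ring in arity $0$. In particular, $E_\infty$-algebras can be defined by finitely many multilinear operations and identities. The props generated by these operads extend the existence theorem of \cite{MM20} to all $n$, with one relation fewer and with generators that have a single input (Corollary \ref{cor: prop}). We know of no earlier finitely presented $E_n$-operad for any $n\geq2$. (In characteristic $0$ one has the commutative and Poisson operads, which are finitely presented and of the right homotopy type but are not $\Sigma$-free.)

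The idea is to store the infinite part of the structure in the unary operations, where self-similarity makes it finitely presentable. We build a finitely presented operad of sets out of dyadic self-embeddings of a cube, and then adjoin homotopy inverses for finitely many unary operations. Several ingredients have precedents. Lurie obtains the little cubes operad by localizing a discrete operad with infinitely many colors \cite[Section 5.4.5]{Lur17}, and Pratali shows that every $\infty$-operad is a localization of a discrete one \cite{Pra25}. Localization up to homotopy is due to Dwyer and Kan \cite{DK80}; see \cite{BCL18} for the differential graded case. The relation between Thompson's groups and monoidal or operadic structures appears in \cite{FL10,Thu17}. The description of decomposable configurations of cubes as a tensor product goes back to Dunn \cite{Dun88} and Brinkmeier \cite{Bri00}; see also \cite{BD17,BM22}. What we add is a discrete model that has one color, is finitely presented, and has a monoid of unary operations with contractible classifying space, together with the computation of its localization and the sharp count of generators and relations.

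The paper is organized as follows. The second section fixes conventions on operads and presentations. The third introduces the set operads $\D_n$, proves that they are finitely presented, and compares them with configuration spaces. In the fourth we define their localizations $\L_n$ and compute their homology. The fifth reduces the presentation to three generators and two relations, and the sixth proves the lower bounds. The first appendix treats CW-complexes. The second shows that one feature of $\mathcal S$, its natural coaction on normalized chains, is not available for any finitely generated $E_\infty$-operad over $\mathbb F_2$.

\section{Preliminaries about operads and presentations}

\subsection*{Conventions} Throughout, $k$ is a nonzero commutative ring and complexes of $k$-modules are homologically graded and zero in negative degrees. Operads are symmetric and, unless otherwise stated, live in such complexes. We write $1$ for the identity operation, $x(y_1,\dots,y_r)$ and $x\circ_i y$ for compositions, and $ay$ for $a(y)$ when $a$ is unary. Trees have their root at the bottom. The functor of normalized chains is denoted $\chains$.

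\subsection{$E_n$-operads} An operad $\O$ is \textbf{reduced} if $\O(0)$ is free on one element $e$ of degree $0$; for operads of sets or spaces we ask that $\O(0)=\{e\}$. We put $x^\circ=x(e,\dots,e)$ and denote by $\O_+$ the part of $\O$ of positive arity. An operad is \textbf{$\Sigma$-free} if every $\O(r)$ is degreewise a free $k[\Sigma_r]$-module. Let $\C_n$ be the little $n$-cubes operad and $\Com$ the operad with $\Com(r)=k$ for all $r\geq0$.

An \textbf{$E_n$-operad} is a reduced $\Sigma$-free operad that is connected by quasi-isomorphisms to $\chains(\C_n)$, if $n<\infty$, or to $\Com$, if $n=\infty$. In the latter case the projection $\O\to H_0(\O)\cong\Com$ is a quasi-isomorphism, so $\O$ is an $E_\infty$-operad in the sense of \cite{MM20}.

\subsection{Presentations} We use the notion of presentation of \cite{MM20}, with operads in place of props. Given a set $G$ of generators, each with an arity and a non-negative degree, $\Free(G)$ is the free graded operad on the free $\Sigma$-module with basis $G$. A \textbf{presentation} $(G,\partial,R)$ consists of $G$, a differential on $\Free(G)$, and a set $R\subset\Free(G)$ of relations, each homogeneous in arity and degree. It presents the quotient of $\Free(G)$ by the differential graded ideal generated by $R$, that is, by the ideal generated by $R\cup\partial R$.

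\subsection{Adjoining generators} The next lemma is a standard fact about reduced operads; compare \cite[Chapter 2]{Fre17}.

\begin{lemma}\label{lem: adjoin}
Let $\P$ be a reduced graded operad, and put $d_ix=x\circ_ie$ for $x\in\P$. Let $Z$ be a set of generators of positive arity. Suppose that for each $z\in Z$ and each input $i$ we are given $d_iz\in\P\cup Z$, with the degree of $z$ and one input fewer, such that $d_id_jz=d_{j-1}d_iz$ for $i<j$. Then the operad $\P\langle Z\rangle$ obtained from $\P$ by adjoining $Z$ and the relations $z\circ_ie=d_iz$ is reduced, and $\P\langle Z\rangle_+$ is the coproduct $\P_+\sqcup\Free(Z)$.
\end{lemma}

\begin{proof}
The coproduct is spanned by trees with vertices decorated by $\P_+$ and $Z$, modulo composing adjacent $\P$-vertices and deleting identities. Define the insertion of $e$ at a leaf by applying the appropriate $d_i$ to the adjacent vertex. If that vertex is unary, the result is a multiple of $e$, which we insert in the next vertex, and so on. This respects the identifications because $\P$ is an operad, and insertions at two leaves commute by the hypothesis on $d_id_j$. Thus $ke\oplus(\P_+\sqcup\Free(Z))$ is an operad, and it has the universal property of $\P\langle Z\rangle$.
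\end{proof}

\begin{remark}\label{rem: basis}
Suppose $\P=k\D$ is the linearization of a set operad with free symmetric group actions. Then $\P_+\sqcup\Free(Z)$ has a basis of leaf-labeled trees in which $\D$-vertices, possibly identities, alternate with $Z$-vertices, and in which the root and the leaves meet $\D$-vertices. A permutation of the leaves fixing such a tree induces an automorphism preserving the decorations. Starting from the root, we see that this automorphism fixes every input of every vertex. Hence $\P\langle Z\rangle$ is $\Sigma$-free.
\end{remark}

\section{The set operads $\D_n$}

In this section we construct finitely presented operads of sets from which the configuration spaces can be recovered.

\subsection{Monoids of dyadic maps}

Let $I=[0,1)$. A \textbf{dyadic interval} is a nonempty interval $[p,q)\subseteq I$ with $p,q\in\mathbb Z[\frac12]$, and a \textbf{dyadic set} is a nonempty finite union of dyadic intervals.

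\begin{definition}
A \textbf{dyadic map} is an injection $a\colon I\to I$ such that $I$ is a finite union of dyadic intervals on each of which $a(t)=2^pt+q$, for some $p\in\mathbb Z$ and $q\in\mathbb Z[\frac12]$. Let $M_\infty$ be the monoid of dyadic maps and $M_1$ the submonoid of increasing ones. For $n<\infty$ let $M_n=(M_1)^n$, acting on $I^n$ coordinatewise.
\end{definition}

The bijections in $M_1$ and $M_\infty$ form Thompson's groups $F$ and $V$. We use two facts from \cite{CFP96}: these groups are finitely presented, and every dyadic interval is the image of an element of $M_1$. The second implies that every dyadic set is such an image, that $F$ is transitive on the dyadic points of $(0,1)$, and that the elements of $F$ supported in a given dyadic interval form a copy of $F$. Each $M_n$ has the following \textbf{division property}: if the image of $b$ is contained in that of $a$, then $b=ac$ for a unique $c\in M_n$.

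Let $\lambda(t)=t/2$ and $\rho(t)=(t+1)/2$. For $n\in\{1,\infty\}$ define a homomorphism $\oplus\colon M_n\times M_n\to M_n$ by
$$(a\oplus b)\lambda=\lambda a\qquad\text{and}\qquad(a\oplus b)\rho=\rho b.$$
It is in order to have $\oplus$ that we allow the elements of $M_1$ to be discontinuous. The next argument is modeled on the one for the monoid of injections of $\mathbb N$; see \cite{Sch08}.

\begin{lemma}\label{lem: BM}
The classifying space of $M_n$ is contractible for $1\leq n\leq\infty$. In particular, every homomorphism from $M_n$ to a group is trivial.
\end{lemma}

\begin{proof}
It suffices to treat $n\in\{1,\infty\}$. Regard $M_n$ as a category with one object. Then $\lambda$ is a natural transformation from the identity functor to $a\mapsto a\oplus1$, and $\rho$ is a natural transformation from the constant functor to $a\mapsto a\oplus 1$.
\end{proof}

Finite presentations of related monoids are given in \cite{dWE23,CELM26}. We include a direct proof for the ones we need.

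\begin{lemma}\label{lem: M fp}
The monoid $M_n$ is finitely presented for $1\leq n\leq\infty$.
\end{lemma}

\begin{proof}
Every non-surjective element of $M_\infty$ has the form $\gamma\lambda$ with $\gamma\in V$, and $\gamma\lambda=\gamma'\lambda$ if and only if $\gamma^{-1}\gamma'\in1\oplus V$. Write $\lambda^2=\delta\lambda$ with $\delta\in V$. Then $M_\infty$ is obtained from $V$ by adjoining $\lambda$ and the relations
$$\lambda^2=\delta\lambda,\qquad\lambda\gamma=(\gamma\oplus1)\lambda,\qquad(1\oplus\gamma)\lambda=\lambda,$$
where $\gamma$ runs over a finite set generating $V$ as a monoid. Since finite products of finitely presented monoids are finitely presented, only $M_1$ remains.

For $a\in M_1$ let $a^*\colon[0,1]\to[0,1]$ be the continuous weakly increasing surjection with $a^*a=\mathrm{id}$. It is constant on the closure of each \textbf{gap} of $a$, meaning a maximal interval of $I\setminus a(I)$. Let $T(a)$ be the set of its values on the gaps, which has one element for each gap. We have
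$$(ab)^*=b^*a^*\qquad\text{and}\qquad T(ab)=T(b)\cup b^*T(a).$$
Call $a$ \textbf{elementary} if it has exactly one gap. If $a$ is elementary and $T(a)\subseteq T(c)$, then $c=c'a$ for some $c'$ with one gap fewer than $c$: define $c'$ as $ca^{-1}$ on $a(I)$, and let it map the gap of $a$ onto the corresponding gap of $c$. Hence $F$ and the elementary maps generate $M_1$, and an elementary map $a$ is determined by $T(a)$ up to left multiplication by $F$. So the elementary maps form three double cosets $F\iota F$, according to whether $T(\iota)$ is $\{0\}$, $\{1\}$, or an interior point. Fix three representatives $\iota$.

The stabilizer $H_\iota\subset F$ of the gap of $\iota$ is isomorphic to $F^2$ or $F^3$, and it has finitely many orbits on the dyadic points of $[0,1]$. For $\eta\in H_\iota$ we have $\eta\iota=\iota\bar\eta$ for a unique $\bar\eta\in F$. Adjoin the three letters $\iota$ to $F$ and impose
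\begin{enumerate}[label=(\roman*)]
\item $\eta\iota=\iota\bar\eta$, for $\eta$ in a finite set generating $H_\iota$ as a monoid.
\end{enumerate}
These relations imply that two words $\gamma\iota\gamma'$ defining the same map are equal. We may therefore regard elementary maps as elements of the presented monoid, compatibly with multiplication by $F$. We denote the product in that monoid by a dot.

The group $F^3$ acts on pairs of elementary maps by $(a,b)\mapsto(\gamma_1a\gamma_2^{-1},\gamma_2b\gamma_3^{-1})$. There are finitely many orbits, since we can arrange that $b=\iota$ and then move $T(a)$ by $H_\iota$. For one pair in each orbit impose
\begin{enumerate}[label=(\roman*),start=2]
\item $a\cdot b=ab$, if $T(a)$ lies in the closure of the gap of $b$, so that $ab$ is elementary;
\item $a\cdot b=b'\cdot a'$ otherwise, where $a',b'$ are elementary maps with $b'a'=ab$ and $T(a')=b^*T(a)$.
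\end{enumerate}
A relation of this form then holds for every pair. We have defined a finitely presented monoid $\widetilde M$ mapping onto $M_1$, and we claim that the map is injective. Define the length of a word to be its number of letters $\iota$.

First, if $w$ has length $\ell$ and $a$ is elementary with $T(a)\subseteq T(w)$, then $w=w'\cdot a$ in $\widetilde M$ for a word $w'$ of length $\ell-1$. Indeed, write $w=w_1\cdot b$ with $b$ elementary and $w_1$ of length $\ell-1$. If $T(b)=T(a)$, then $b\in Fa$. If not, there is an elementary $c$ with $T(c)\subseteq T(w_1)$ and $b^*T(c)=T(a)$. By induction $w_1=w_2\cdot c$, and we apply (iii) to $c\cdot b$.

Now let $w$ and $v$ be words defining the same map. We show that they are equal in $\widetilde M$ by induction on the sum of their lengths. If the map is bijective, both have length $0$ and are equal in $F$. Otherwise write $w=w'\cdot a$ and $v=v'\cdot a$ as above, and let $J$ be the gap of $a$. If $T(w')$ meets the closure of $J$, the previous paragraph applied to $w'$, followed by (ii), shortens $w$. The same holds for $v$. In the remaining case the maps $w'$ and $v'$ agree off $J$, and both send $J$ onto the same gap of $w$. So $v'=w'\eta$ as maps, for some $\eta\in F$ supported in $J$. By induction this equality holds in $\widetilde M$, and $v=w'\cdot\eta\cdot a=w'\cdot a=w$.
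\end{proof}

\subsection{The definition and presentation of $\D_n$}

\begin{definition}
Let $\D_\infty(r)$ be the set of tuples $(x_1,\dots,x_r)$ in $M_\infty$ with pairwise disjoint images. For $n<\infty$ let $\D_n(r)$ be the set of tuples in $M_n$ that are \textbf{decomposable}: every subfamily with at least two members splits into two nonempty parts whose images lie in $\{t_j<c\}$ and $\{t_j\geq c\}$ respectively, for some coordinate $j$ and some dyadic $c$.
\end{definition}

Composition of maps makes $\D_n$ an operad. To see that $x(y^1,\dots,y^r)$ is decomposable, split a subfamily by a hyperplane for $x$ if it involves several of the $y^i$, and by transporting a hyperplane for $y^i$ along $x_i$ if it involves only one. The operad $\D_n$ is reduced, the symmetric groups act freely, and $\D_n(1)=M_n$. We write $m=(\lambda,\rho)\in\D_n(2)$, acting on the first coordinate when $1<n<\infty$.

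\begin{lemma}\label{lem: D fp}
The set operad $\D_n$ is finitely presented for $1\leq n\leq\infty$.
\end{lemma}

\begin{proof}
Suppose first that $n\in\{1,\infty\}$. Put $m_1=1$ and $m_r=m(1,m_{r-1})$. The images of the components of $m_r$ partition $I$ into consecutive intervals. So for $r\geq1$ the maps $a\mapsto am_r$ and $(a,\sigma)\mapsto am_r\sigma$ are bijections $M_\infty\to\D_\infty(r)$ and $M_1\times\Sigma_r\to\D_1(r)$. Adjoin to a finite presentation of $M_n$ the generators $e$ and $m$ and the relations
\begin{gather*}
ae=e,\qquad m(a,1)=(a\oplus1)m,\qquad m(1,a)=(1\oplus a)m,\\
m(1,e)=\lambda,\qquad m(e,1)=\rho,\qquad m(m,1)=\alpha\, m(1,m),
\end{gather*}
and also $m\cdot(12)=\tau m$ if $n=\infty$. Here $a$ runs over the generators of $M_n$, and $\alpha\in F$ and $\tau\in V$ are the elements for which the equations hold. These relations let us eliminate $e$, move unary operations to the root, reassociate, and, if $n=\infty$, reorder. They bring every monomial to the form $e$, $am_r$, or $am_r\sigma$ above, so they present $\D_n$.

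Now let $1<n<\infty$. We adapt the argument used for little cubes in \cite{Dun88,BM22}, and we suppress permutations of inputs from the notation. Let $\D'$ be the Boardman--Vogt tensor product of $n$ copies $\D^{(1)},\dots,\D^{(n)}$ of $\D_1$. This is their coproduct modulo the interchange relations
$$\phi(\psi,\dots,\psi)=\psi(\phi,\dots,\phi),\qquad\phi\in\D^{(j)},\quad\psi\in\D^{(l)},\quad j\neq l,$$
where the inputs of the two sides are matched by transposition. The operations that interchange with a given one form a suboperad, so it suffices to impose these relations on generators. Hence $\D'$ is finitely presented. Interchange identifies the $n$ copies of $e$, so $\D'$ is reduced.

Letting $\D^{(j)}$ act on the $j$-th coordinate defines $\pi\colon\D'\to\D_n$. It is bijective in arity $1$, since $\D'(1)$ is generated by $n$ commuting copies of $M_1$. For $x\in\D_n(r)$ with $r\geq2$, a splitting hyperplane and the division property give $x=\phi(x',x'')$ with $\phi\in\D^{(j)}(2)$, where $x'$ and $x''$ have smaller arity and are determined by $x$ and $\phi$. By induction on the arity, $\pi$ is surjective. The same induction proves that $\pi$ is injective once we know the following claim.

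\emph{If $x\in\D'$ and $\phi\in\D^{(j)}(s)$, and the image of each component of $\pi x$ lies in the image of a component of $\phi$, then $x=\phi(x^1,\dots,x^s)$ for some $x^q\in\D'$.}

We argue by induction on the number of vertices of a tree representing $x$. If $x=1$, then $s=1$ and $\phi$ is invertible. Otherwise $x=\psi(y^1,\dots,y^t)$ with $\psi\in\D^{(l)}(t)$ and smaller trees $y^p$. If $l\neq j$, each pair $(y^p,\phi)$ satisfies the hypothesis, and the claim follows by induction and interchange. If $l=j$, choose $\phi^p\in\D^{(j)}$ whose components have as images the nonempty sets among $\psi_p^{-1}(\operatorname{im}\phi_q)$, $1\leq q\leq s$. Each pair $(y^p,\phi^p)$ satisfies the hypothesis, so by induction $x=\chi(\cdots)$ with $\chi=\psi(\phi^1,\dots,\phi^t)$. By the division property, $\chi=\phi(\chi^1,\dots,\chi^s)$ in $\D^{(j)}$. This proves the claim.
\end{proof}

\subsection{Comparing $\D_n$ and the little cubes}

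Dyadic maps are not continuous, but the maps $a^*$ are. Let $K$ be the convex space of continuous weakly increasing surjections $[0,1]\to[0,1]$, with the uniform topology. The \textbf{support} of $c=(c^1,\dots,c^n)\in K^n$ is the open box $\prod_j(c^j)^{-1}\big((0,1)\big)$.

\begin{definition}
For $n<\infty$ let $\T_n(r)\subset(K^n)^r$ be the space of tuples with pairwise disjoint supports. These spaces form an operad in which $c(d^1,\dots,d^r)$ has components $d^i_p\circ c_i$. Let $\T_\infty$ be the operad with one point in each arity, so that $\chains(\T_\infty)=\Com$.
\end{definition}

Let $n<\infty$. The assignment $a\mapsto a^*$, which also makes sense for increasing affine embeddings, defines operad morphisms $\D_n\to\T_n\leftarrow\C_n$. For $c\in K$, the numbers
$$\beta(c)=1-\int_0^1c(t)\,dt\qquad\text{and}\qquad\beta'(c)=1-\int_0^1c(t)^2\,dt$$
lie in the support of $c$ and satisfy $\beta(c)<\beta'(c)$. Taking little cubes with sides $[\beta,\beta']$ gives a map $\T_n(r)\to\C_n(r)$, and linear homotopies show that it is a homotopy inverse of $\C_n(r)\to\T_n(r)$. Let $\Conf_r$ be the space of $r$ distinct ordered points of $(0,1)^n$. The map $\beta\colon\T_n(r)\to\Conf_r$ restricts on $\C_n(r)$ to the map taking centers, which is a homotopy equivalence \cite[Theorem 4.8]{May72}. So $\beta$ is a homotopy equivalence as well.

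For $x,y\in\D_n(r)$ write $y\leq x$ if $\operatorname{im}y_i\subseteq\operatorname{im}x_i$ for all $i$. By the division property this holds if and only if $y=x(a_1,\dots,a_r)$, and the $a_i\in M_n$ are then unique. So, for a space $Y$ with a left action of $M_n^r$, the two-sided bar construction $\BAR(\D_n(r),M_n^r,Y)$ is the homotopy colimit of a diagram on the preordered set $\D_n(r)$ all of whose values are $Y$.

\begin{lemma}\label{lem: hocolim}
For $1\leq n\leq\infty$ and $r\geq1$, composition induces a weak equivalence
$$\BAR\big(\D_n(r),M_n^r,\T_n(1)^r\big)\to\T_n(r).$$
\end{lemma}

\begin{proof}
The preordered set $\D_n(r)$ is equivalent to the poset of the tuples of images. Let $n=\infty$. We must show that the poset of $r$-tuples of disjoint dyadic sets is contractible. The sets occurring in a finite subposet are all unions of intervals $[p2^{-N},(p+1)2^{-N})$ for one $N$. Choose disjoint dyadic sets $Y_1,\dots,Y_r$, each meeting every such interval. The inequalities $(X_i)_i\geq(X_i\cap Y_i)_i\leq(Y_i)_i$ show that the inclusion of the subposet is null-homotopic.

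Let $n<\infty$, and let $U(x)\subset\Conf_r$ be the product of the supports of the $x_i^*$. The maps $\T_n(1)^r\to U(x)$ given by $c\mapsto\beta(x(c))$ are natural in $x$, and their sources and targets are contractible. It therefore suffices to show that $\hocolim_xU(x)\to\Conf_r$ is a weak equivalence. We use \cite[Theorem A.3.1]{Lur17}: if $U$ is a functor from a small category to the open subsets of a space $X$, and for each $p\in X$ the full subcategory $\{x:p\in U(x)\}$ has contractible nerve, then $\hocolim U\to X$ is a weak equivalence.

Fix $p\in\Conf_r$. Enlarging each image to the smallest product of dyadic intervals containing it is order preserving, preserves decomposability, and does not change $U(x)$. So the poset of tuples of images with $p\in U(x)$ deformation retracts onto its subposet of tuples of boxes. This subposet is nonempty, since sufficiently small boxes around distinct points are decomposable, and it is closed under componentwise intersection. Hence it is contractible.
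\end{proof}

\section{The operads $\L_n$}

In this section we invert the unary operations of $\D_n$ up to homotopy and show that the result is an $E_n$-operad. Fix $1\leq n\leq\infty$ and a finite set $S$ generating the monoid $M_n$. We omit the subscript $n$ when convenient.

\subsection{The definition of $\L_n$}

\begin{definition}\label{def: L}
Let $\L_n$ be the operad obtained from $k\D_n$ by adjoining, for each $s\in S$, unary generators $p_s,q_s$ of degree $0$ and $u_s,v_s$ of degree $1$, with differential
$$\partial u_s=p_ss-1,\qquad\partial v_s=sq_s-1,$$
and relations
$$p_se=q_se=e,\qquad u_se=v_se=0.$$
\end{definition}

Let $Z$ be the set of new generators. The ideal generated by the relations is closed under $\partial$. So by Lemma \ref{lem: adjoin} and Remark \ref{rem: basis}, the operad $\L$ is reduced and $\Sigma$-free, with the basis of trees described there. The map $\D\to\T$ extends to an operad morphism
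$$f\colon\L\to\chains(\T)$$
sending $p_s$ and $q_s$ to $1$, and sending $u_s$ and $v_s$ to the segment in $\T(1)$ from $1$ to the image of $s$.

\subsection{The homology of $\L_n$}

\begin{notation}
Let $\Lambda=k[M]$, $A=\L(1)$, and $\bar A=A/\Lambda$. The algebra $A$ has a basis of words $a_0z_1a_1\cdots z_\ell a_\ell$ with $a_i\in M$, $z_i\in Z$ and $\ell\geq0$. In particular, $\bar A$ is degreewise a free $\Lambda$-bimodule. Define $\epsilon\colon A\to k$ by $xe=\epsilon(x)e$.
\end{notation}

\begin{lemma}\label{lem: A}
The map $\epsilon$ is a quasi-isomorphism. If $W$ is a complex of left $\Lambda$-modules such that $M$ acts trivially on $H(W)$, then $\bar A\tensor_\Lambda W$ is acyclic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: BM}, a trivial module $E$ has $\mathrm{Tor}_0^\Lambda(k,E)=E$ and $\mathrm{Tor}_i^\Lambda(k,E)=0$ for $i>0$. The hyperhomology spectral sequence shows that $W\to k\tensor_\Lambda^{\mathbb L}W$ is a quasi-isomorphism for $W$ as in the statement. The same holds for right modules.

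Each $s\in S$ has a left and a right inverse in $H_0(A)$. So $M$ maps to the group of units of $H_0(A)$, and this map is trivial by Lemma \ref{lem: BM}. Since $A$ is degreewise free as a right $\Lambda$-module, $A\to A\tensor_\Lambda k$ is a quasi-isomorphism.

The complex $A\tensor_\Lambda k$ has a basis consisting of $1$ and the words ending in a letter of $Z$. By induction on $\ell$, the kernel of $A\tensor_\Lambda k\to k$ is the free graded left $A$-module on the elements $[z]=(z-\epsilon(z))\tensor1$, for $z\in Z$. We have
$$\partial[u_s]=[p_s]\qquad\text{and}\qquad\partial[v_s]=s[q_s].$$
So the kernel is a direct sum of cones of the identity of $A$ and cones of right multiplications by elements of $S$. All these maps are quasi-isomorphisms. The kernel is therefore acyclic, which proves the first assertion.

Now $A$ is a free resolution of the right $\Lambda$-module $k$. So the injection $W\to A\tensor_\Lambda W$ is a quasi-isomorphism, and its cokernel $\bar A\tensor_\Lambda W$ is acyclic.
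\end{proof}

\begin{lemma}\label{lem: homology}
The morphism $f\colon\L\to\chains(\T)$ is a quasi-isomorphism in each arity.
\end{lemma}

\begin{proof}
This is clear in arity $0$ and follows from Lemma \ref{lem: A} in arity $1$. For $r\geq2$ let
$$N(r)=k\D(r)\tensor_{\Lambda^{\tensor r}}A^{\tensor r}\subset\L(r)$$
be the subcomplex spanned by the elements $x(a_1,\dots,a_r)$ with $x\in\D(r)$ and $a_i\in A$. Consider the maps
$$N(r)\longleftarrow\BAR\big(k\D(r),\Lambda^{\tensor r},A^{\tensor r}\big)\longrightarrow\BAR\big(k\D(r),\Lambda^{\tensor r},\chains(\T(1)^r)\big)\longrightarrow\chains(\T(r)).$$
The first is a quasi-isomorphism because $A^{\tensor r}$ is degreewise free over $\Lambda^{\tensor r}$. The second is induced by $f$ and the shuffle map, and it is a quasi-isomorphism by Lemma \ref{lem: A}. The third is one by Lemma \ref{lem: hocolim}. Hence the restriction of $f$ to $N(r)$ is a quasi-isomorphism.

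This restriction is equivariant for the action of $M$ by composition at the root. As $\T(1)$ is path connected, $M$ acts trivially on $H(N(r))$. By Lemma \ref{lem: A}, the complex $\bar A\tensor_\Lambda N(r)$ is acyclic. It is a non-negatively graded complex of free left $\Lambda$-modules, so
\begin{equation}\label{eq: contractible}
\bar A\tensor_\Lambda N(r)\text{ has a $\Lambda$-linear contracting homotopy.}
\end{equation}

It remains to show that $N(r)\to\L(r)$ is a quasi-isomorphism. Let $\L^q\subset\L(r)$ be spanned by the basis trees with at most $q$ vertices of arity at least $2$. The differential can merge two such vertices but cannot create one, so we have subcomplexes
$$N(r)\subset\L^1\subset\dots\subset\L^{r-1}=\L(r).$$
Since $\L^1=A\tensor_\Lambda N(r)$, the quotient $\L^1/N(r)$ is acyclic by \eqref{eq: contractible}.

Let $q\geq2$. Forgetting unary vertices decomposes the complex $\L^q/\L^{q-1}$ into a direct sum indexed by leaf-labeled trees $T$ with $q$ vertices, each of arity at least $2$. The summand of $T$ is formed by placing $k\D(r_w)$ at each vertex $w$, where $r_w$ is its arity, placing $A$ at the root and at each leaf, placing $\bar A$ at each internal edge, and tensoring adjacent factors over $\Lambda$. Internal edges carry $\bar A$ because a term with no letter of $Z$ on such an edge lies in $\L^{q-1}$. Choose a vertex $w$ all of whose inputs are leaves. As $q\geq2$, the edge below $w$ is internal. So the summand has the form
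$$Y\tensor_\Lambda\big(\bar A\tensor_\Lambda N(r_w)\big)$$
for a complex $Y$ of right $\Lambda$-modules, and it is acyclic by \eqref{eq: contractible}.
\end{proof}

\begin{theorem}\label{thm: L}
For $1\leq n\leq\infty$, the operad $\L_n$ is an $E_n$-operad. It has a finite presentation whose generators and relations have degree at most $1$.
\end{theorem}

\begin{proof}
We have seen that $\L_n$ is reduced and $\Sigma$-free. By Lemma \ref{lem: homology} it is quasi-isomorphic to $\chains(\T_n)$, which equals $\Com$ if $n=\infty$ and receives a quasi-isomorphism from $\chains(\C_n)$ otherwise. The presentation is given by Lemma \ref{lem: D fp} and Definition \ref{def: L}.
\end{proof}

\section{Three generators and two relations}

In this section we add a strictly unital product to $\L_n$. Such a product lets us pack several operations into one and recover them by inserting $e$.

\subsection{The definition of $\O_n$}

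By Lemma \ref{lem: A}, there are $w_1,w_2\in\L_n(1)$ of degree $1$ with $\partial w_i=1-m\circ_ie$.

\begin{definition}
Let $\O_n$ be obtained from $\L_n$ by adjoining binary generators $\mu$ of degree $0$ and $\nu$ of degree $1$, with differential $\partial\nu=\mu-m$ and relations
$$\mu\circ_ie=1,\qquad\nu\circ_ie=w_i\qquad(i=1,2).$$
\end{definition}

\begin{lemma}\label{lem: O}
The operad $\O_n$ is an $E_n$-operad.
\end{lemma}

\begin{proof}
The relations are compatible with $\partial$, and $w_ie=0$ for degree reasons. So Lemma \ref{lem: adjoin} applies: $\O_n$ is reduced, and its part of positive arity is
$$(k\D_n)_+\sqcup\Free(Z\cup\{\mu,\nu\})=(\L_n)_+\sqcup\Free(\nu,\partial\nu).$$
It is $\Sigma$-free by Remark \ref{rem: basis}. Leaf-labeled trees without nullary vertices have no automorphisms. Hence the right hand side is the direct sum of $(\L_n)_+$ and of tensor products of complexes, each having as a factor the contractible complex spanned by $\nu$ and $\partial\nu$. So $\L_n\to\O_n$ is a quasi-isomorphism.
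\end{proof}

\subsection{Packing operations}

\begin{notation}\label{not: bracket}
Consider an operad with a nullary element $e$ and a binary element $\mu$, both of degree $0$. As before $x^\circ=x(e,\dots,e)$. Put $\mu_0=e$, $\mu_1=1$, and $\mu_r=\mu(1,\mu_{r-1})$ for $r\geq2$. For elements $x_1,\dots,x_N$ of equal degree and of arities $r_1,\dots,r_N$, define
$$\langle x_1,\dots,x_N\rangle=\sum_{j=1}^N\mu_N(\mu_{r_1},\dots,\mu_{r_{j-1}},x_j,\mu_{r_{j+1}},\dots,\mu_{r_N}).$$
Its inputs fall into $N$ blocks. Let $\res_j$ be the insertion of $e$ in all inputs outside the $j$-th block, and let $\res=\res_N$. Two rules follow directly from the definition.
\begin{enumerate}[label=(\alph*)]
\item If $\mu(e,1)=1$, and $x_i^\circ=0$ for $i<N$, then $\res\langle x_1,\dots,x_N\rangle=x_N$.
\item If $\mu(e,1)=\mu(1,e)=1$, and $x_i^\circ=0$ for $i\neq j$, then $\res_j\langle x_1,\dots,x_N\rangle=x_j$.
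\end{enumerate}
\end{notation}

\begin{lemma}\label{lem: pack}
Let $\O$ be a reduced operad with a finite presentation whose generators and relations have degree at most $1$. Suppose there is $\mu\in\O(2)_0$ with $\mu(e,1)=\mu(1,e)=1$. Then $\O$ has a presentation with three generators and two relations.
\end{lemma}

\begin{proof}
We use the usual independence of finite presentability from the generating set: the kernel of a surjection onto $\O$ from a free graded operad on finitely many generators of degree at most $1$ is generated by finitely many elements of degree at most $1$. Likewise, the degree $0$ suboperad of $\O$ is finitely presented on any finite generating set.

\emph{Degree $0$.} Let $e,\mu,g_1,\dots,g_a$ generate the degree $0$ suboperad, with $g_i$ of arity $r_i$. Subtracting a multiple of $\mu_{r_i}$, we may assume $g_i^\circ=0$. The element $\bar g=\langle g_1,\dots,g_a,\mu\rangle$ satisfies $\res\,\bar g=\mu$ and $\res_i\,\bar g=g_i+\mu_{r_i}$ for $i\leq a$. So $g\mapsto\bar g$ defines a surjection from $\Free(e,g)$ onto the degree $0$ suboperad. Let $\mathcal K_0$ be its kernel. In $\Free(e,g)$ put $\mu=g(e,\dots,e,1,1)$, use this element to form brackets, and let
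$$R_0=\mu(e,1)-1.$$
Modulo $R_0$ we have $g^\circ=\mu(e,e)\equiv e$, so every nullary monomial is congruent to $e$. Consequently
\begin{equation}\label{eq: constant}
x^\circ\equiv0\pmod{R_0}\qquad\text{for all }x\in\mathcal K_0.
\end{equation}
Choose generators $\omega_1,\dots,\omega_c$ of the ideal $\mathcal K_0$ and put
$$\omega=\langle\omega_1,\dots,\omega_c,\ \mu(1,e)-1\rangle\in\mathcal K_0.$$
By \eqref{eq: constant} and rule (a), the ideal generated by $R_0$ and $\omega$ contains $\mu(1,e)-1$. By rule (b) it then contains each $\omega_i$, so it equals $\mathcal K_0$.

\emph{The third generator.} Let $h_1,\dots,h_b$ be the generators of $\O$ of degree $1$, and let $\bar h=\langle h_1,\dots,h_b,0\rangle$, where the last entry is given the arity of $\omega$. Since $\O$ is reduced, $h_i^\circ=0$, and so $\res_i\,\bar h=h_i$. Choose $y_i\in\Free(e,g)$ lifting $\partial h_i$, and define a differential on $\Free(e,g,h)$ by
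$$\partial h=\langle y_1,\dots,y_b,\omega\rangle.$$
Then $h\mapsto\bar h$ gives a surjection $\Free(e,g,h)\to\O$ commuting with the differentials. Let $\mathcal K$ be its kernel. The element $t=\res\,h$ lies in $\mathcal K$. Each $y_i^\circ$ lies in $\mathcal K_0$, because it maps to $\partial(h_i^\circ)=0$. So \eqref{eq: constant} and rule (a) give
$$\partial t\equiv\omega\pmod{R_0}.$$

\emph{The second relation.} The ideal $\mathcal K$ is generated by $\mathcal K_0$ and finitely many elements $\xi_1,\dots,\xi_d$ of degree $1$. If $\xi_i$ has arity $s_i$, put $\xi_i'=\xi_i-\mu(\xi_i^\circ,\mu_{s_i})$. Then $\xi_i'\in\mathcal K$, and $(\xi_i')^\circ$ lies in the ideal generated by $\mathcal K_0$. Define
$$R_1=\langle\xi_1',\dots,\xi_d',t\rangle,$$
and let $\mathcal J\subseteq\mathcal K$ be the differential graded ideal generated by $R_0$ and $R_1$. We show that $\mathcal J=\mathcal K$.

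We have $\partial R_1=\langle\partial\xi_1',\dots,\partial\xi_d',\partial t\rangle$ with $\partial\xi_i'\in\mathcal K_0$. By \eqref{eq: constant} and rule (a), $\res\,\partial R_1\equiv\omega$ modulo $R_0$. Hence $\mathcal K_0\subset\mathcal J$. Rule (a), applied to $R_1$ modulo $\mathcal J$, now gives $t\in\mathcal J$, and so $h^\circ=t^\circ\in\mathcal J$. In a nullary monomial of degree $1$ all inputs of $h$ are congruent to $e$, so every such monomial lies in $\mathcal J$. In particular $\xi_i\equiv\xi_i'$ modulo $\mathcal J$. Finally, rule (b) gives $\xi_i'\equiv\res_iR_1\equiv0$ modulo $\mathcal J$.
\end{proof}

\begin{theorem}\label{thm: main}
For every $1\leq n\leq\infty$, the $E_n$-operad $\O_n$ has a presentation with three generators, of degrees $0$, $0$ and $1$, and two relations.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm: L} with Lemmas \ref{lem: O} and \ref{lem: pack}.
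\end{proof}

\begin{corollary}\label{cor: prop}
For every $1\leq n\leq\infty$ there is a prop $\P$ with three generators, each having one input, and two relations, such that $U(\P)=\{\P(1,r)\}_{r\geq0}$ is an $E_n$-operad.
\end{corollary}

\begin{proof}
The left adjoint of $U$ sends an operad $\O$ to the prop $\P$ with the same presentation, and $\P(s,r)=\bigoplus_\varphi\bigotimes_{i=1}^s\O(\varphi^{-1}(i))$, where $\varphi$ runs over the maps $\{1,\dots,r\}\to\{1,\dots,s\}$. Thus $U(\P)=\O$. Take $\O=\O_n$.
\end{proof}

\section{Lower bounds}

In this section we show that Theorem \ref{thm: main} is sharp.

\begin{theorem}\label{thm: optimal}
For $2\leq n\leq\infty$, every finite presentation of an $E_n$-operad has at least three generators and at least two relations.
\end{theorem}

\begin{proof}
Let $(G,\partial,R)$ be a finite presentation of an $E_n$-operad $\O$. Since $n\geq2$, we have $H_0(\O)\cong\Com$. So $G$ contains a nullary generator of degree $0$ and a generator of degree $0$ and arity at least $2$. It also contains a generator of positive degree, since otherwise $\O(2)\cong k$ would not be $\Sigma_2$-free. Thus $|G|\geq3$. We show that $R$ contains a relation of arity at most $1$ and a relation of arity at least $2$.

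\emph{Suppose that all relations have arity at least $2$.} Let $G'\subset G$ consist of the generators of arity at most $1$. The morphism of graded operads $\Free(G)\to\Free(G')$ that kills the other generators vanishes in arities at least $2$, so it factors through $\O$. Then the free module $\Free(G')(0)$ is a quotient of $\O(0)\cong k$, which forces $G'$ to consist of one nullary generator of degree $0$. The morphism kills $\partial x$ for every $x\in G$, so it induces $\Com\cong H_0(\O)\to\Free(G')$. This is impossible, because the identity of $\Com$ is a composite of a binary and a nullary operation and $\Free(G')(2)=0$.

\emph{Suppose that all relations have arity at most $1$.} Let $\P$ be the suboperad $\O(0)\oplus\O(1)$. Let $Z$ be the finite set of symbols $x_J$, where $x\in G$ and $J$ is a set of at least two inputs of $x$. The symbol $x_J$ stands for $x$ with $e$ inserted in the other inputs. Define $d_ix_J$ by removing the $i$-th element of $J$, interpreting the result in $\O(1)$ when $|J|=2$. We have morphisms of graded operads
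$$\Free(G)\to\P\langle Z\rangle\to\O.$$
By Lemma \ref{lem: adjoin} the second is bijective in arities at most $1$. It follows that the first is surjective and kills $R\cup\partial R$. So the second is an isomorphism, and $\O_+=\O(1)\sqcup\Free(Z)$ as graded operads.

The map $\epsilon\colon\O(1)\to k$ defined by $xe=\epsilon(x)e$ is a quasi-isomorphism between complexes of free modules, hence a chain homotopy equivalence. Let $\Q$ be the quotient of $\O_+$ by the ideal generated by $\ker\epsilon$. As a graded operad, $\Q=\Free(Z)$. Filter $\O_+$ and $\Q$ by the sum of the degrees of the $Z$-vertices. Differentiating a $Z$-vertex lowers this sum. So on associated graded complexes the projection $\O_+\to\Q$ is a direct sum of shifted tensor powers of $\epsilon$. Hence it is a quasi-isomorphism.

If $n=\infty$, then $\Q(2)$ is a finite sum of copies of $k[\Sigma_2]$ and has even Euler characteristic, although its homology is $k$. This is a contradiction.

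If $n<\infty$, consider the operadic bar complex of $\Q$ in arity $r$; see \cite{Fre04}. It is spanned by trees whose vertices have arity at least $2$ and are decorated by $\Q$. It is a finite double complex, with one differential contracting edges and the other induced from $\Q$. The bar homology of a free operad is its module of generators. So the total complex is acyclic when $r$ exceeds the arities of the elements of $Z$.

On the other hand, filtering by the number of vertices gives a spectral sequence whose page $E^1$ is the bar complex of $H(\Q)\cong H(\C_n)_+$. Here we use Cohen's computation \cite{Coh76}: $H(\C_n(s))$ is a free module concentrated in degrees at most $(n-1)(s-1)$, and the classes of top degree form a shifted Lie operad. So $E^1$ vanishes beyond $r-1$ vertices and beyond internal degree $(n-1)(r-1)$. In the corner where both bounds are attained, the Jacobi identity makes a signed sum of all binary trees decorated by the bracket a nonzero $d^1$-cycle. (This is the cycle expressing that the Koszul dual of the Lie operad is the commutative operad \cite{Fre04}.) Every differential lowers the number of vertices, so none hits this class. Every later differential raises the internal degree, so it vanishes on this class. The total complex therefore has nonzero homology for all $r\geq2$, a contradiction.
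\end{proof}

\begin{remark}\label{rem: unary}
A large algebra of unary operations is unavoidable when $n=\infty$. If $\O$ is reduced and finitely generated, then $\O(2)$ is spanned by elements $a\,z(b,c)$, where $a,b,c\in\O(1)$ and $z$ ranges over a finite set. If $\O(1)$ is a finitely generated $k$-module, then so is $\O(2)$, and the Euler characteristic argument above shows that $\O$ is not an $E_\infty$-operad.
\end{remark}

\appendix

\section{The operads $\L_n$ and CW-complexes}

In this appendix we prove the analogue of Theorem \ref{thm: L} in the setting of \cite{MM21}. Let $\mathbf L_n$ be the topological operad obtained from the discrete operad $\D_n$ by adjoining, for each $s\in S$, unary points $p_s$ and $q_s$ and paths of unary operations from $1$ to $p_ss$ and from $1$ to $sq_s$, with the relations saying that all of these fix $e$. By Lemma \ref{lem: D fp} it is presented by finitely many cells and relations. As in Lemma \ref{lem: adjoin} and Remark \ref{rem: basis}, it is reduced, and $\mathbf L_n(r)$ is a countable CW-complex with one cubical cell for each basis tree. The group $\Sigma_r$ permutes the cells freely, and the cellular chains of $\mathbf L_n$ form $\L_n$. The formulas for $f$ define a morphism $\mathbf L_n\to\T_n$.

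\begin{theorem}
For $1\leq n\leq\infty$, the morphism $\mathbf L_n\to\T_n$ is a weak equivalence in each arity. Thus there are finitely presented $E_n$-operads in CW-complexes.
\end{theorem}

\begin{proof}
The topological monoid $\mathbf A=\mathbf L(1)$ is acyclic by Lemma \ref{lem: A} with $k=\mathbb Z$. Its fundamental group is abelian, so it is contractible. It is built from free $M$-cells for both the left and the right action. Hence, for $r\geq 2$, Lemma \ref{lem: hocolim} shows that $\mathbf N(r)=\D(r)\times_{M^r}\mathbf A^r$ maps to $\T(r)$ by a weak equivalence. In particular $M$ acts on $\mathbf N(r)$ by weak equivalences. By the lemma underlying Quillen's Theorem B \cite{Qui73}, $\mathbf N(r)$ is then the homotopy fiber of the map from its homotopy orbits to the classifying space of $M$. The homotopy orbits are modeled by $\mathbf A\times_M\mathbf N(r)$, so by Lemma \ref{lem: BM} the inclusion $\mathbf N(r)\to\mathbf A\times_M\mathbf N(r)$ is a weak equivalence. Its target is obtained from its source by attaching free left $M$-cells. Working cell by cell, we obtain an $M$-equivariant strong deformation retraction onto $\mathbf N(r)$.

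Filter $\mathbf L(r)$ as in Lemma \ref{lem: homology}. The first stage is $\mathbf A\times_M\mathbf N(r)$. For a tree $T$ with $q\geq2$ vertices, let $X_T$ be the product over $M$ of the sets $\D(r_w)$ at the vertices and of copies of $\mathbf A$ at all edges. Let $X_T'$ be the subcomplex where the coordinate of some internal edge lies in $M$. Stage $q$ is obtained from stage $q-1$ by attaching each $X_T$ along $X_T'$. If all inputs of $w$ are leaves and $\mathbf N=\mathbf N(r_w)$, then
$$X_T=Y\times_M(\mathbf A\times_M\mathbf N),\qquad X_T'=(Y\times_M\mathbf N)\ \cup\ \big(Y'\times_M(\mathbf A\times_M\mathbf N)\big)$$
for a pair $Y'\subset Y$ of right $M$-spaces. The equivariant deformation retracts both spaces onto $Y\times_M\mathbf N$. So $X_T'\to X_T$ is a homotopy equivalence, and therefore so is $\mathbf N(r)\to\mathbf L(r)$.
\end{proof}

\section{Finitely generated operads and the chains of simplicial sets}

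The operad $U(\mathcal S)$ coacts naturally on the normalized chains of simplicial sets \cite{MM20}. In this appendix we show that for this purpose a finitely generated operad cannot replace the prop.

\begin{theorem}
Let $k=\mathbb F_2$. No finitely generated $E_\infty$-operad coacts on $\chains(X)$ naturally in the simplicial set $X$.
\end{theorem}

\begin{proof}
Suppose that $\O$ does. A natural map $\chains(X)\to\chains(X)$ is determined by its values on the top simplices of the $\Delta^d$, so it is zero if it has positive degree. By the description of $\O(2)$ in Remark \ref{rem: unary}, all elements of $\O(2)$ of sufficiently large degree act as zero.

Choose $\Delta_i\in\O(2)_i$ with $\Delta_0$ generating $H_0$ and $\partial\Delta_i=\Delta_{i-1}+\Delta_{i-1}\cdot(12)$. Since $\Delta_0(e,1)$ is homologous to $1$, the element $\Delta_0$ acts nontrivially on the chains of a point. By acyclic models, the $\Delta_i$ then act as cup-$i$ coproducts computing the Steenrod squares. In particular $(\alpha\tensor\alpha)\Delta_q$ represents $Sq^0[\alpha]=[\alpha]$ for every cocycle $\alpha$ of degree $q$. So no $\Delta_q$ acts as zero, a contradiction.
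\end{proof}

\end{document}
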